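# Strong Locality for Hypergraph Ratio Cuts without Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Local hypergraph clustering looks for a good cluster near a reference set $R$ while reading as little of the hypergraph as possible. Veldt, Benson, and Kleinberg gave an exact algorithm for a localized ratio cut objective and proved that it is strongly local: the part of the hypergraph it explores is bounded in terms of the volume of $R$. Their proof reduces hypergraph cuts to directed graph cuts and then builds a sequence of maximum flows that the algorithm need not compute.

We prove the theorem directly, with no reduction and no flow. The key step is a three-line lemma on the union of the minimizers of an increasing sequence of submodular functions. The argument covers every submodular splitting function, cardinality-based or not. It also lowers the constant in the hyperedge bound from $3/2$ to $1$, which is best possible.

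## 1 Introduction

A common way to find a cluster in a large graph is to start from a rough guess $R$ and improve it. Flow-based methods do this by minimizing a ratio cut objective biased towards $R$, through a sequence of minimum $s$-$t$ cut problems [1, 7]. Some of these methods are *strongly local*, meaning that their runtime is controlled by $R$ and not by the size of the graph [10, 17, 18].

Veldt, Benson, and Kleinberg [16] extended this approach to hypergraphs, where the penalty for cutting a hyperedge may depend on how its nodes are divided. Their algorithm solves a cut problem on a small sub-hypergraph, adds the hyperedges around each new node of the solution, and repeats. Their main theorem says that this sub-hypergraph stays small.

The difficulty is that a node may enter one intermediate solution and be absent from the next, while its hyperedges are kept. Each solution is easily seen to be small, but one must bound the *union* of all of them. The proof in [16] replaces hyperedges by directed graph gadgets and invokes max-flow min-cut duality. It then constructs, by induction and augmenting paths, one flow that saturates the sink edge of every node ever explored.

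**The present work: locality from submodularity alone.** We evaluate the *first* local objective on the union of *all* the solutions. Let $f_1\le\dots\le f_m$ be the local objectives and $S_1,\dots,S_m$ their minimizers. Adjoining a minimizer to a set never increases a submodular function, so we can drop one $S_i$ at a time:

$$
f_1(S_1\cup\dots\cup S_m)\;\le\; f_2(S_2\cup\dots\cup S_m)\;\le\;\cdots\;\le\; f_m(S_m)\;\le\; f_m(\emptyset).
$$

The left side charges for the volume of every explored node, and the right side is a multiple of the volume of $R$. This is the required bound.

Section 4.1 gives the complete proof, which uses only definitions. To make the account of the algorithm complete, Sections 3 and 5 also prove the iteration bound and the cut improvement guarantees of [16]. Those proofs condense the original arguments. We claim no new idea in them, and the locality proof does not use them.

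## 2 Preliminaries and Related Work

### 2.1 Background: Locality of Cut Improvement

Lang and Rao [7] showed how to find the best subset of $R$, and Andersen and Lang [1] allowed the output to leave $R$. Orecchia and Zhu [10] obtained strong locality by increasing the penalty for leaving $R$. SimpleLocal [17] maintains a flow on a growing subgraph, and bounds the explored volume by noting that each explored node has a saturated sink edge. FlowSeed [18] needs only minimum cuts, so its analysis must reconstruct such a flow afterwards. The proof in [16] applies this reconstruction to a graph reduction of the hypergraph. These three proofs are the closest earlier work, and the inequality we aim for, $\operatorname{vol}(X)\le\operatorname{vol}(R)/\varepsilon$ for the explored set $X$, is theirs.

The same growth scheme has since been used for dense subhypergraphs [6]. General submodular cut penalties appear in cut improvement [9] and in hyper-flow diffusion [3, 5]. The locality results of [3, 5] concern a different, convex objective. They bound the support of its optimum, or bound the activated volume by quantities observed during the run.

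### 2.2 Background: Submodular Hypergraph Cuts

A set function $f$ is *submodular* if

$$
f(A\cup B)+f(A\cap B)\le f(A)+f(B)\qquad\text{for all }A,B .
$$

Let $\mathcal H=(V,E)$ be a finite hypergraph whose hyperedges have at most $k$ nodes. As in [8, 15], each $e\in E$ carries a *splitting function* $w_e:2^e\to\mathbb R_{\ge0}$ with $w_e(A)=w_e(e\setminus A)$ and $w_e(\emptyset)=0$. All splitting functions in this paper are submodular. We call $w_e$ *cardinality-based* if $w_e(A)$ depends only on $|A|$. An example is the $\delta$-linear threshold penalty $\min\{\delta,|A|,|e\setminus A|\}$ with $\delta\ge1$ [16].

Write $\bar S=V\setminus S$, and let $E(S)$ be the set of hyperedges that meet $S$. Cuts, degrees, and volumes are

$$
\operatorname{cut}(S)=\sum_{e\in E}w_e(S\cap e),\qquad d_v=\sum_{e\ni v}w_e(\{v\}),\qquad \operatorname{vol}(S)=\sum_{v\in S}d_v .
$$

To count hyperedges by volume we need a scale, and we use

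$$
w_e(\{v\})\ge1\qquad\text{for all } v\in e\in E. \tag{1}
$$

The theorem in [16] assumes cardinality-based submodular splitting functions with smallest nonzero penalty $1$. This is a special case of (1). Indeed, if such a function vanishes on one singleton, then it vanishes on all singletons, and by submodularity it vanishes everywhere. Hyperedges with $w_e\equiv0$ affect no cut or volume. They are taken to be absent, as they implicitly are in [16].

## 3 The Localized Ratio Cut Objective

Fix a reference set $R$ with $0<\operatorname{vol}(R)\le\operatorname{vol}(\bar R)$. Put $\varepsilon_0=\operatorname{vol}(R)/\operatorname{vol}(\bar R)$ and fix a locality parameter $\varepsilon\ge\varepsilon_0$. The objective of [16] is

$$
\operatorname{HLC}(S)=\frac{\operatorname{cut}(S)}{\Omega(S)},\qquad \Omega(S)=\operatorname{vol}(S\cap R)-\varepsilon\operatorname{vol}(S\setminus R),
$$

with $\operatorname{HLC}(S)=\infty$ when $\Omega(S)\le0$.

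For $\alpha>0$, form $\mathcal H_\alpha$ by adding a source $s$, a sink $t$, and one *terminal edge* per node. A node $v\in R$ is joined to $s$ with weight $\alpha d_v$, and a node $v\notin R$ is joined to $t$ with weight $\alpha\varepsilon d_v$. The cut with source side $S\cup\{s\}$ has value

$$
\begin{aligned}
h_\alpha(S)&=\operatorname{cut}(S)+\alpha\operatorname{vol}(R\setminus S)+\alpha\varepsilon\operatorname{vol}(S\setminus R)\\
&=\alpha\operatorname{vol}(R)+\operatorname{cut}(S)-\alpha\,\Omega(S).
\end{aligned}\tag{2}
$$

The outer loop of [16] is a Dinkelbach iteration [4]. We add an explicit stop at score zero, which is already optimal.

> **Algorithm 1** (minimizing HLC). Start with $S=R$ and repeat:
> 1. Set $\alpha=\operatorname{HLC}(S)$. If $\alpha=0$, return $S$.
> 2. Find a minimizer $S'$ of $h_\alpha$.
> 3. If $\operatorname{HLC}(S')\ge\alpha$, return $S$. Otherwise replace $S$ by $S'$.

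**Theorem 3.1** ([16]). *Algorithm 1 returns a minimizer of HLC, and each replacement in Step 3 strictly lowers $\operatorname{cut}(S)$. With integer penalties, Step 2 is therefore executed at most $\operatorname{cut}(R)$ times.*

The proof is in the appendix.

## 4 Strong Locality

### 4.1 Bounding the Local Hypergraph

We now turn to minimizing $h_\alpha$ without building $\mathcal H_\alpha$. In this section $\alpha$ and $\varepsilon$ may be any positive numbers.

**The local hypergraph.** The algorithm keeps a set $X\subseteq\bar R$ of *explored* nodes, which determines a sub-hypergraph $\mathcal L$ of $\mathcal H_\alpha$. The hyperedge set of $\mathcal L$ is $E_L=E(R\cup X)$. Its set $V_L$ of non-terminal nodes consists of $R$ and all nodes of these hyperedges. It also contains $s$, $t$, and the terminal edge of each node in $V_L$. The cut of $\mathcal L$ with source side $S\cup\{s\}$ has value

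$$
f_X(S)=\sum_{e\in E(R\cup X)}w_e(S\cap e)+\alpha\operatorname{vol}(R\setminus S)+\alpha\varepsilon\operatorname{vol}(S\setminus R). \tag{3}
$$

We use (3) to define $f_X$ on all subsets of $V$. Three properties can be read off the formula.

* **(a)** $f_X$ is submodular. Each term $w_e(S\cap e)$ is submodular in $S$, and the volume terms satisfy the submodular inequality with equality.
* **(b)** If $X\subseteq X'$, then $f_X\le f_{X'}\le h_\alpha$ pointwise, since penalties are nonnegative.
* **(c)** A minimizer of $f_X$ over subsets of $V_L$ is a minimizer over subsets of $V$. Deleting from $S$ the nodes outside $V_L$ affects only the last term of (3), and cannot increase it.

The local solver of [16] is as follows, with ties broken arbitrarily.

> **Algorithm 2** (local minimum $s$-$t$ cut). Start with $X=\emptyset$ and repeat:
> 1. Find a minimizer $S\subseteq V_L$ of $f_X$.
> 2. If $S\subseteq R\cup X$, return $S$. Otherwise add $S\setminus R$ to $X$.

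**Correctness and size.** The first theorem and its proof are from [16, 18]. The second is the main theorem of [16], in a slightly stronger form.

**Theorem 4.1.** *Algorithm 2 terminates and returns a minimizer of $h_\alpha$.*

*Proof.* Every iteration but the last enlarges $X$, so the algorithm stops. At that point $S\subseteq R\cup X$, so each hyperedge omitted from (3) is disjoint from $S$ and has penalty zero. By (c) and (b), $h_\alpha(S)=f_X(S)\le f_X(A)\le h_\alpha(A)$ for every $A\subseteq V$. $\square$

**Theorem 4.2.** *Let the splitting functions be submodular and satisfy (1), and let $R$ have no isolated node. Throughout Algorithm 2,*

$$
\operatorname{vol}(X)\le\frac{\operatorname{vol}(R)}{\varepsilon},\qquad
|E_L|\le\Big(1+\frac1\varepsilon\Big)\operatorname{vol}(R),\qquad
|V_L|\le k\Big(1+\frac1\varepsilon\Big)\operatorname{vol}(R).
$$

*The last bound also holds for the number of terminal edges.*

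The version in [16] requires cardinality-based splitting functions and has an extra factor of $3/2$ in the bound on $|E_L|$. Our proof rests on one lemma.

**Lemma 4.3.** *Let $f_1\le f_2\le\dots\le f_m$ be submodular functions on the subsets of $V$, and let $S_i$ minimize $f_i$. Then*

$$
f_1(S_1\cup\dots\cup S_m)\le\min f_m .
$$

*Proof.* Put $U_i=S_i\cup\dots\cup S_m$. For $i<m$,

$$
f_i(U_i)\;\le\; f_i(U_{i+1})+f_i(S_i)-f_i(S_i\cap U_{i+1})\;\le\; f_i(U_{i+1})\;\le\; f_{i+1}(U_{i+1}).
$$

The three steps use submodularity, the minimality of $S_i$, and $f_i\le f_{i+1}$. Hence $f_1(U_1)\le f_m(U_m)=f_m(S_m)$. $\square$

*Proof of Theorem 4.2.* Let $f_1,\dots,f_m$ be the objectives (3) of the first $m$ iterations, and let $U$ be the union of the minimizers found in them. After these iterations, $X=U\setminus R$. By (a), (b), and (c), the lemma applies. All terms of (3) are nonnegative, so

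$$
\alpha\varepsilon\operatorname{vol}(X)\;\le\; f_1(U)\;\le\;\min f_m\;\le\; f_m(\emptyset)\;=\;\alpha\operatorname{vol}(R).
$$

This is the first bound. By (1), a node $v$ lies in at most $d_v$ hyperedges, so $|E_L|\le\operatorname{vol}(R\cup X)\le(1+1/\varepsilon)\operatorname{vol}(R)$. As $R$ has no isolated node, every node of $V_L$ lies in a hyperedge of $E_L$, so $|V_L|\le k|E_L|$. Finally, there is one terminal edge per node of $V_L$. $\square$

**Origin of the lemma.** The fact that adjoining a minimizer cannot increase a submodular function is standard. It underlies the lattice structure of minimizers [2, 14], and is an instance of *autarky* in work on partial optimality [13]. What we add is to chain it backwards through the iterations, an argument we have not seen in the local clustering literature. The usual parametric theory [14] assumes monotone differences $f_{i+1}-f_i$ and yields nested minimizers. Here the differences are sums of splitting functions, which are not monotone, and the lemma needs only that they are nonnegative.

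**Example.** Take a star with center $u$ and $q+1\ge2$ leaves, with unit edge weights. Let $R=\{r\}$ for a leaf $r$, let $0<\alpha<1$, and let $\varepsilon=1/(q+2)$, which is at least $\varepsilon_0=1/(2q+1)$. The first local objective equals $\alpha$ on $\emptyset$, is at least $1$ on $\{r\}$ and $\{u\}$, and equals $\alpha(q+1)/(q+2)$ on $\{r,u\}$. Thus $u$ is explored, giving $\operatorname{vol}(X)=|E_L|=q+1$. Theorem 4.2 gives the bounds $q+2$ and $q+3$. Letting $q$ grow shows that neither bound can be multiplied by an absolute constant less than $1$.

### 4.2 Consequences for the Runtime

Keep the hypotheses of Theorem 4.2 and put $M=(1+1/\varepsilon)\operatorname{vol}(R)$. Assume that the degree and incident hyperedges of a node can be looked up directly. Explored nodes have degree at least $1$, so Algorithm 2 makes at most $1+\operatorname{vol}(R)/\varepsilon$ iterations. Each minimizes a submodular function on at most $kM$ elements, which takes polynomially many arithmetic operations and function evaluations [12]. The algorithm is therefore strongly local for all submodular splitting functions satisfying (1).

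For the $\delta$-linear threshold penalty, one can use the gadget of [16]. Replace each hyperedge $e$ by an arc $e'\to e''$ of weight $\delta$ between two new nodes, together with unit arcs $v\to e'$ and $e''\to v$ for $v\in e$. If $A\subseteq e$ is on the source side, the four placements of $e'$ and $e''$ cost $|A|$, $|e\setminus A|$, $\delta$, and $|e|$. The cheapest is the required penalty. The resulting graph has $O(kM)$ nodes and arcs, and a minimum cut takes time proportional to the product of these two numbers [11]. So Algorithm 2 runs in time $O(k^2M^3)$, within the $O(k^3M^3)$ stated in [16].

Lemma 4.3 also applies across calls. The function $f_X/\alpha$ increases pointwise when $X$ grows and when $\alpha$ falls, and Algorithm 1 only lowers $\alpha$. Suppose that $X$ is carried from each call to the next instead of being reset. The proof of Theorem 4.1 is unchanged, and the proof of Theorem 4.2, applied to the functions $f_X/\alpha$, covers the entire run. The total number of local cut problems is then at most $\operatorname{vol}(R)/\varepsilon$ plus the number of calls.

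## 5 Guarantees for Conductance and Normalized Cut

For sets with $\operatorname{vol}(S),\operatorname{vol}(\bar S)>0$, define

$$
\operatorname{cond}(S)=\frac{\operatorname{cut}(S)}{\min\{\operatorname{vol}(S),\operatorname{vol}(\bar S)\}},\qquad
\operatorname{ncut}(S)=\frac{\operatorname{vol}(V)\operatorname{cut}(S)}{\operatorname{vol}(S)\operatorname{vol}(\bar S)} .
$$

Let $S^*$ be the output of Algorithm 1 with $\varepsilon=\varepsilon_0+\mu$, where $0\le\mu<1$. Let $T$ be any set with $0<\operatorname{vol}(T)\le\operatorname{vol}(\bar T)$.

Both guarantees compare $\Omega$ with these denominators. For a set $S$, let $a$ and $b$ be the volumes of $S\cap R$ and $S\setminus R$, and let $a'$ and $b'$ be the corresponding volumes for $\bar S$. Expanding the definition of $\Omega$ gives

$$
\operatorname{vol}(\bar R)\,\Omega(S)=ab'-a'b-\mu b\operatorname{vol}(\bar R)\;\le\; ab'. \tag{4}
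$$

In particular, $S^*$ and its complement have positive volume, because $\Omega(S^*)>0$.

### 5.1 Conductance

**Theorem 5.1** ([16], extending [1, 17]). *If $T\subseteq R$, then $\operatorname{cond}(S^*)\le\operatorname{cond}(T)$. If, for some $\gamma\in(\mu,1)$,*

$$
\frac{\operatorname{vol}(T\cap R)}{\operatorname{vol}(T)}\ge\frac{\operatorname{vol}(R)+\gamma\operatorname{vol}(\bar R)}{\operatorname{vol}(V)},
$$

*then $\operatorname{cond}(S^*)\le\operatorname{cond}(T)/(\gamma-\mu)$.*

*Proof.* Both $a$ and $b'$ are at most $\operatorname{vol}(\bar R)$, so (4) gives $\Omega(S)\le\min\{a,b'\}\le\min\{\operatorname{vol}(S),\operatorname{vol}(\bar S)\}$. Hence

$$
\operatorname{cond}(S^*)\le\operatorname{HLC}(S^*)\le\operatorname{HLC}(T).
$$

If $T\subseteq R$, then $\Omega(T)=\operatorname{vol}(T)$, which proves the first claim. For the second, put $b=\operatorname{vol}(T\setminus R)$. The hypothesis says $(1+\varepsilon_0)b\le(1-\gamma)\operatorname{vol}(T)$. Therefore

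$$
\Omega(T)=\operatorname{vol}(T)-(1+\varepsilon_0)b-\mu b\ge(\gamma-\mu)\operatorname{vol}(T).\qquad\square
$$

### 5.2 Normalized Cut

**Theorem 5.2** ([16]). *If, for some $\beta\in\big(2\mu/(1+2\mu),\,1\big)$,*

$$
\frac{\operatorname{vol}(T\cap R)}{\operatorname{vol}(T)}-\frac{\operatorname{vol}(\bar T\cap R)}{\operatorname{vol}(\bar T)}\ge\beta,
$$

*then $\operatorname{ncut}(S^*)\le\operatorname{ncut}(T)/\big(\beta-2\mu(1-\beta)\big)$.*

The proof is in the appendix.

## 6 Conclusion

The locality of the algorithm in [16] follows from two features of its local objectives: they are submodular, and they only increase. Graph reductions remain useful for solving the subproblems quickly, but the bound on the explored region does not need them. Lemma 4.3 makes no reference to hypergraphs, so it may help to analyze other methods that minimize a submodular function through successively tighter submodular lower bounds.

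## A Remaining Proofs

### A.1 Proof of Theorem 3.1

By (2), the set $S'$ minimizes $\operatorname{cut}-\alpha\Omega$. If some set has HLC value below $\alpha$, this minimum is negative, which forces $\Omega(S')>0$ and $\operatorname{HLC}(S')<\alpha$. So the algorithm stops only at an optimum. It does stop, since HLC takes finitely many values.

Let $S_0=R,S_1,\dots$ be the successive values of $S$, with scores $\alpha_0>\alpha_1>\cdots$. We claim that $\Omega(S_{i+1})\le\Omega(S_i)$. For $i=0$ this holds because $R$ maximizes $\Omega$. For $i\ge1$, the inequality $h_{\alpha_{i-1}}(S_i)\le h_{\alpha_{i-1}}(S_{i+1})$ reads

$$
(\alpha_{i-1}-\alpha_i)\,\Omega(S_i)\ge(\alpha_{i-1}-\alpha_{i+1})\,\Omega(S_{i+1}),
$$

and the claim follows from $0<\alpha_{i-1}-\alpha_i<\alpha_{i-1}-\alpha_{i+1}$. Thus $\operatorname{cut}(S_i)=\alpha_i\Omega(S_i)$ strictly decreases. With integer penalties, $\operatorname{cut}(S)$ is a different integer between $1$ and $\operatorname{cut}(R)$ at each execution of Step 2. $\square$

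### A.2 Proof of Theorem 5.2

Put $\kappa=\beta-2\mu(1-\beta)$, which is positive, and use the notation of (4) for the set $T$. The hypothesis gives

$$
ab'-a'b=a\operatorname{vol}(\bar T)-a'\operatorname{vol}(T)\ge\beta\operatorname{vol}(T)\operatorname{vol}(\bar T)
\qquad\text{and}\qquad b\le(1-\beta)\operatorname{vol}(T).
$$

Since $\operatorname{vol}(\bar R)\le2\operatorname{vol}(\bar T)$, the identity in (4) yields $\operatorname{vol}(\bar R)\,\Omega(T)\ge\kappa\operatorname{vol}(T)\operatorname{vol}(\bar T)$. The inequality in (4), applied to $S^*$, yields $\operatorname{vol}(\bar R)\,\Omega(S^*)\le\operatorname{vol}(S^*)\operatorname{vol}(V\setminus S^*)$. Therefore

$$
\operatorname{ncut}(S^*)\le\frac{\operatorname{vol}(V)}{\operatorname{vol}(\bar R)}\operatorname{HLC}(S^*)\le\frac{\operatorname{vol}(V)}{\operatorname{vol}(\bar R)}\operatorname{HLC}(T)\le\frac{\operatorname{ncut}(T)}{\kappa}.\qquad\square
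$$
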